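# An elementary proof of the cohomological characterization of solvable modular Lie algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feldvoss, Siciliano and Weigel characterized solvable Lie algebras of characteristic $p$ by the first cohomology of their irreducible modules. We give a short proof, over an arbitrary field of characteristic $p$, using only linear algebra and the definition of $H^1$. The hard implication comes from one identity, $x\cdot(yv^{p-1})=v^p$, in the $p$-th symmetric power of the adjoint module. The argument also shows that it suffices to test the composition factors of one explicit module, and that first cohomology detects every non-abelian chief factor.

## 1. Introduction

Throughout, $L$ is a finite-dimensional Lie algebra over a field $F$ of characteristic $p>0$. Fix a chief series $0=L_0\subset\dots\subset L_n=L$, that is, a maximal chain of ideals. For an irreducible $L$-module $S$, let $[L:S]_{\rm split}$ be the number of factors $L_j/L_{j-1}$ that are abelian, are isomorphic to $S$ as $L$-modules, and have a complementary subalgebra in $L/L_{j-1}$. Put $\operatorname{Ann}S=\{x\in L: xS=0\}$.

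**Theorem** ([FSW1, Theorem 4.3]). *The following are equivalent.*

* *(i) $L$ is solvable.*
* *(ii) $H^1(L/\operatorname{Ann}S,S)=0$ for every irreducible $L$-module $S$.*
* *(iii) $\dim_F H^1(L,S)=\dim_F\operatorname{End}_L(S)\cdot[L:S]_{\rm split}$ for every irreducible $L$-module $S$.*

### Previous work

The theorem is the Lie analogue of results of Gaschütz and Stammbach on finite $p$-solvable groups [St1, St2]. The implication (i)⇒(ii) is due to Barnes [B1, Theorem 2]. The converse was stated earlier by Feldvoss, and a gap in its proof was repaired in [FSW1]. The proof in [FSW1] is the only complete one I know. The sequel [FSW2] uses the result without reproving it.

In [FSW1], the implication (ii)⇒(i) is proved by a minimal counterexample argument. The case of a simple algebra rests on the non-vanishing theorem of Jacobson and Seligman [J; Se, p. 102]. The general case passes from an ideal of codimension one to $L$. That step uses truncated coinduced modules, the Shapiro lemma for them due to Dzhumadil'daev [D] and Farnsteiner–Strade [FS], an analysis of their composition factors, and Barnes' theorem. The equivalence (ii)⇔(iii) is proved by a separate induction, using the five-term exact sequence and a lemma of Barnes [B2] on the transgression to $H^2$.

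### What is new

The main contribution is a direct proof of (ii)⇒(i), given in Section 2. It constructs the required module from a symmetric power, with no induction on $L$ and no separate simple case. It needs no enveloping algebras, coinduction or Shapiro lemma, and no earlier vanishing or non-vanishing theorem.

Sections 3 and 4 prove the other implications by short computations with 1-cocycles, without $H^2$ or the five-term sequence. Beyond linear algebra, the whole proof assumes only Schur's lemma and the Jordan–Hölder theorem.

The proof also gives two refinements that appear to be new (Section 5).

* Conditions (ii) and (iii) need only be tested on the composition factors of $\operatorname{End}_F(\operatorname{Sym}^pL)$.
* The centralizer of each non-abelian chief factor is the annihilator of an irreducible module for which (ii) fails.

Several ideas are borrowed. The use of $p$-th powers to obstruct complete reducibility goes back to Jacobson [J] in enveloping algebras, and to Nagata [N] in symmetric powers of group representations. Lemma 1 is a special case of a Clifford-type result of Zassenhaus [Z], and we prove it here. The passage from an extension to a composition factor of a Hom-module is standard; compare [B3, Theorem 1.6]. The reduction to a smallest non-solvable quotient also occurs in [FSW1].

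### Conventions

For an ideal $N$ and an $L$-module $V$, put
$$V^N=\{v\in V: Nv=0\},\qquad NV=\operatorname{span}\{av: a\in N,\ v\in V\}.$$
Both are $L$-submodules. In particular, if $V$ is irreducible and $NV\ne0$, then $V^N=0$.

A *cocycle* is a linear map $d:L\to V$ with $d([x,y])=x\,d(y)-y\,d(x)$. The space $H^1(L,V)$ consists of the cocycles modulo the *coboundaries* $x\mapsto xv$. We use two immediate consequences of this definition.

**(H1)** *If an exact sequence of $L$-modules $0\to T\to E\to S\to0$ does not split, then $H^1(L,\operatorname{Hom}_F(S,T))\neq0$.*

Indeed, a linear section $\sigma:S\to E$ gives a cocycle $x\mapsto x\sigma-\sigma x$. If this were the coboundary of $\tau:S\to T$, then $\sigma-\tau$ would be an $L$-linear section.

**(H2)** *If $\dim V<\infty$ and $H^1(L,V)\ne0$, then $H^1(L,X)\ne0$ for some composition factor $X$ of $V$.*

Indeed, suppose $H^1(L,V/W)=H^1(L,W)=0$ for a submodule $W$. Any cocycle into $V$ can then be changed by a coboundary to take values in $W$, and so is a coboundary. Now induct on the length of $V$.

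## 2. Proof of (ii)⇒(i)

**Lemma 1.** *Let $N$ be an ideal of $L$, and let $S$ be a finite-dimensional irreducible $L$-module with $NS\ne0$. Then $S$, as an $N$-module, has no trivial composition factor.*

*Proof.* Let $W$ be maximal among the $N$-submodules of $S$ that have no trivial composition factor. Since $S^N=0$, a minimal $N$-submodule of $S$ is non-trivial, so $W\neq0$.

For $x\in L$, the map $W\to S/W$, $w\mapsto xw+W$, is $N$-linear, because $a(xw)-x(aw)=[a,x]w\in W$ for $a\in N$. Hence $W+xW$ is again an $N$-submodule with no trivial composition factor. By maximality $xW\subseteq W$. Thus $W$ is an $L$-submodule, and $W=S$. ∎

**Proposition 2.** *Let $N=[N,N]$ be a non-zero ideal of $L$. Then there is a finite-dimensional irreducible $L$-module $X$ with $NX\ne0$ and $H^1(L,X)\ne0$.*

*Proof.* The adjoint action of $L$ on $N$ extends to an action by derivations on the symmetric algebra of $N$, which is a polynomial ring. Let $V=\operatorname{Sym}^pN$ be its component of degree $p$.

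*Step 1: $V^N\cap NV\neq0$.* Forming $V^N$, $NV$ and their intersection commutes with field extension. So for this step we may assume that $F$ is algebraically closed.

There are $x,y\in N$ such that
$$v:=[x,y]\ne0,\qquad [x,v]=0.$$
To see this, choose $h\in N$ with $\operatorname{ad}_Nh\ne0$. If $\operatorname{ad}_Nh$ is nilpotent, take $x=h$ and $y\in\ker(\operatorname{ad}_Nh)^2\setminus\ker(\operatorname{ad}_Nh)$. Otherwise take $y=h$, and let $x$ be an eigenvector of $\operatorname{ad}_Nh$ with non-zero eigenvalue.

Now
$$x\cdot(yv^{p-1})=v^p,\qquad a\cdot v^p=p\,v^{p-1}[a,v]=0\quad(a\in N).$$
So $0\ne v^p\in V^N\cap NV$.

*Step 2: a non-split extension.* Put $M=NV$. Then $M^N\ne0$ by Step 1. Also $NM=M$, since $NV=[N,N]V\subseteq N(NV)$.

Refine $M^N\subset M$ to a maximal chain of $L$-submodules from $M^N$ to $M$. The equality $NW=W$ fails for $W=M^N$ and holds for $W=M$. So there are consecutive terms $P\subset Q$ with $NP\ne P$ and $NQ=Q$. Put $T=P/NP$, $E=Q/NP$ and $S=Q/P$. This gives an exact sequence
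$$0\to T\to E\to S\to0$$
with $S$ irreducible, $T\ne0$ and $NT=0$.

Since $NQ=Q$, every quotient $Y$ of $E$ satisfies $NY=Y$. Hence $NS=S$, and $T$ is not a quotient of $E$. So the sequence does not split.

*Step 3: the module $X$.* By (H1) and (H2), some composition factor $X$ of the $L$-module $\operatorname{Hom}_F(S,T)$ has $H^1(L,X)\ne0$. As an $N$-module, $\operatorname{Hom}_F(S,T)$ is a direct sum of copies of the dual $S^*$. By Lemma 1 it therefore has no trivial $N$-composition factor. Hence $NX\ne0$. ∎

**Proof of (ii)⇒(i).** Suppose $L$ is not solvable, and let $\bar L$ be a non-solvable quotient of least dimension. Its derived series stabilizes at an ideal $N=[N,N]\ne0$. Every proper quotient of $\bar L$ is solvable, so every non-zero ideal of $\bar L$ contains $N$.

Apply Proposition 2 to $\bar L$ and $N$. The resulting module $X$ is faithful for $\bar L$, because $NX\ne0$. Regarding $X$ as an $L$-module, we obtain
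$$H^1(L/\operatorname{Ann}X,X)=H^1(\bar L,X)\ne0.\qquad∎$$

## 3. Proof of (i)⇒(ii)

A non-zero solvable Lie algebra has a non-zero abelian ideal. So it suffices to apply the following case of Barnes' theorem to $L/\operatorname{Ann}S$, when this quotient is non-zero.

**Proposition 3.** *If $L$ has a non-zero abelian ideal $A$, and $S$ is a faithful irreducible $L$-module, then $H^1(L,S)=0$.*

*Proof.* View $L$ inside $\operatorname{End}_F(S)$. For $a\in A$ and $x\in L$ we have $[a,[a,x]]=0$, so $[a^p,x]=(\operatorname{ad}a)^px=0$. By Schur's lemma, $a^p$ is zero or invertible.

If $a^p=0$ for all $a\in A$, then a basis of $A$ is a finite set of commuting nilpotent operators. These have a common non-zero null vector, contradicting $S^A=0$. So some $a\in A$ is invertible on $S$.

Let $d$ be a cocycle. After subtracting the coboundary of $a^{-1}d(a)$, we may assume $d(a)=0$. Then $d([a,x])=a\,d(x)$ for all $x\in L$. Hence $a^2d(x)=d([a,[a,x]])=0$, and so $d=0$. ∎

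## 4. Proof of (ii)⇔(iii)

Fix an irreducible module $S$. Put $C=\operatorname{Ann}S$, and let $D$ be the division algebra $\operatorname{End}_L(S)$. For an ideal $I\subseteq C$, let $Z(I)$ be the left $D$-space of cocycles $L\to S$ that vanish on $I$. These are the cocycles of $L/I$. If $B$ is the space of coboundaries, then
$$H^1(L,S)=Z(0)/B,\qquad H^1(L/C,S)=Z(C)/B.\tag{1}$$
Every cocycle $d$ satisfies
$$d([x,c])=x\,d(c)\qquad(x\in L,\ c\in C).\tag{2}$$

The next statement is the multiplicity formula of [FSW1, Theorem 2.1]. We prove it by filtering the cocycles along the chief series.

**Proposition 4.** *We have $\dim_D Z(0)/Z(C)=[L:S]_{\rm split}$. In particular, $[L:S]_{\rm split}$ does not depend on the chief series.*

*Proof.* Let $k$ be the largest index with $L_k\subseteq C$. A factor $L_j/L_{j-1}\cong S$ is abelian exactly when $L_j$ annihilates it, that is, when $j\le k$.

First, $Z(L_k)=Z(C)$. This is clear if $k=n$. Otherwise $[L_{k+1},C]\subseteq L_{k+1}\cap C=L_k$. So for $d\in Z(L_k)$, equation (2) gives $d(C)\subseteq S^{L_{k+1}}=0$.

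It remains to count the dimensions in the chain $Z(0)=Z(L_0)\supseteq\dots\supseteq Z(L_k)$. Let $1\le j\le k$ and $A=L_j/L_{j-1}$. By (2), restriction gives a $D$-linear embedding
$$Z(L_{j-1})/Z(L_j)\hookrightarrow\operatorname{Hom}_L(A,S).$$
By Schur's lemma the left side has dimension $0$ or $1$. It has dimension $1$ exactly when some cocycle of $L/L_{j-1}$ restricts to a module isomorphism $A\to S$.

If such a cocycle exists, its kernel is a subalgebra complementary to $A$. Conversely, suppose $U$ is a complementary subalgebra and $f:A\to S$ is a module isomorphism. Then $u+a\mapsto f(a)$, for $u\in U$ and $a\in A$, is such a cocycle, because $A$ is abelian and annihilates $S$.

Thus the $j$-th step has dimension $1$ exactly when $L_j/L_{j-1}$ is counted by $[L:S]_{\rm split}$. Summing over $j$ proves the formula. ∎

**Proof of (ii)⇔(iii).** If $[L:S]_{\rm split}=0$, then (1) and Proposition 4 give $H^1(L,S)=H^1(L/C,S)$. Otherwise $S$ is isomorphic to a chief factor, so all the spaces involved are finite-dimensional, and
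$$\dim_FH^1(L,S)=\dim_FH^1(L/C,S)+\dim_FD\cdot[L:S]_{\rm split}.$$
In both cases the conditions in (ii) and (iii) are equivalent for the given $S$. ∎

This completes the proof of the Theorem.

## 5. Further consequences

Call an irreducible $L$-module $S$ a *witness* if $H^1(L/\operatorname{Ann}S,S)\ne0$. A witness is non-trivial, and it satisfies $H^1(L,S)\neq0$ by (1).

**Corollary 5.** *If $L$ is not solvable, then some composition factor of $\operatorname{End}_F(\operatorname{Sym}^pL)$ is a witness.*

*Proof.* In the proof of (ii)⇒(i), the modules $S$ and $T$ of Step 2 are subquotients of $\operatorname{Sym}^pN\subseteq\operatorname{Sym}^p\bar L$, and hence of $\operatorname{Sym}^pL$. So $\operatorname{Hom}_F(S,T)$ and $X$ are subquotients of $\operatorname{End}_F(\operatorname{Sym}^pL)$. ∎

The argument in [FSW1] uses the solvability of $L/N$ to find an ideal of codimension one. Proposition 2 makes no assumption on $L/N$, and this gives a stronger result.

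**Corollary 6.** *For every non-abelian chief factor $H/K$ of $L$, there is a witness whose annihilator is the centralizer $C=\{x\in L:[x,H]\subseteq K\}$. The solvable radical of $L$ is the intersection of the annihilators of all witnesses, an empty intersection being $L$.*

*Proof.* We have $H\cap C=K$. So $N=(H+C)/C\cong H/K$ is a minimal ideal of $L/C$ with $N=[N,N]$ and with zero centralizer. Every non-zero ideal $I$ of $L/C$ satisfies $0\ne[I,N]\subseteq I\cap N$, and so contains $N$. The $L/C$-module given by Proposition 2 is therefore faithful. This proves the first claim.

Let $J$ be the intersection of the annihilators of all witnesses. By the first claim, $J$ centralizes every non-abelian chief factor. So every chief factor of $L$ below $J$ is abelian, and $J$ is solvable (this step is as in [T, §3]). Conversely, let $S$ be a witness. By Proposition 3, $L/\operatorname{Ann}S$ has no non-zero abelian ideal, and hence no non-zero solvable ideal. So $\operatorname{Ann}S$ contains the radical. ∎

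Finally, we recover the restricted form of the Theorem, [FSW1, Theorem 5.5]. Let $L$ be restricted, with restricted enveloping algebra $u(L)$. Write $H^1_*(L,S)=\operatorname{Ext}^1_{u(L)}(F,S)$, and let $P$ be the projective cover of the trivial $u(L)$-module $F$. We use two standard facts about finite-dimensional algebras. For an irreducible $u(L)$-module $S$,
$$H^1_*(L,S)\cong\operatorname{Hom}_L(\operatorname{rad}P/\operatorname{rad}^2P,\,S),\tag{3}$$
and this space is zero unless $S$ lies in the principal block.

**Corollary 7.** *For a non-trivial irreducible restricted module $S$, the following are equivalent:*

* *(a) $H^1(L/\operatorname{Ann}S,S)=0$;*
* *(b) $\dim_FH^1(L,S)=\dim_F\operatorname{End}_L(S)\cdot[L:S]_{\rm split}$;*
* *(c) $S$ has multiplicity $[L:S]_{\rm split}$ in $\operatorname{rad}P/\operatorname{rad}^2P$.*

*In (a) and (b) one may replace $H^1$ by $H^1_*$. Moreover, $L$ is solvable if and only if these conditions hold for all such $S$, if and only if they hold for all such $S$ in the principal block.*

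*Proof.* Let $0\to S\to E\to F\to0$ be an extension of $L$-modules, and let $x\in L$. The operator $x^p-x^{[p]}$ on $E$ is $L$-linear, kills $S$, and has image in $S$. It is therefore zero, because $\operatorname{Hom}_L(F,S)=0$. So $E$ is restricted, and $H^1(L,S)\cong H^1_*(L,S)$. The same holds for the restricted Lie algebra $L/\operatorname{Ann}S$. The equivalences for a fixed $S$ now follow from Section 4 and (3).

If $L$ is solvable, then (a) holds by the Theorem. If not, Corollary 5 gives a witness $X$. It is restricted, since it is obtained from the adjoint module by tensor products, duals and subquotients. It lies in the principal block, since $H^1_*(L,X)\cong H^1(L,X)\ne0$. ∎
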